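# Electron-Electron Broadening of Rydberg Levels in Atoms of Arbitrary Nuclear Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron-electron width of single particle excitations in a neutral atom is bounded for the exact nonrelativistic Hamiltonian, with constants independent of the nuclear charge $Z$. Exchange is included, and neither the golden rule nor a model of the ionic spectrum is used. Every Rydberg line with $l\gg n^{6/13}$ is narrower than the level spacing, and so are most lines with $l\gg n^{4/13}$, up to a logarithm. Thus all but a vanishing fraction of the excitations near threshold are resolved, however heavy the atom. For these lines, the previously predicted loss of resolution at large $Z$ does not occur.

## I. Introduction

This work asks whether the electron-electron (*e-e*) width of a single particle excitation in an atom can grow with the number of electrons. In a quantum dot (QD), *e-e* scattering merges all but a small number of excitations into a continuum [1,2]. Keren, Stern and Sivan [3] argued that atoms differ because an excited electron spends little time near the others. For an electron with quantum numbers $n,l$ outside a complex ion they estimated $1/\tau_{ee}\propto N_{\rm eff}R_{\rm val}^2/(n^6l^2)$, where $N_{\rm eff}$ and $R_{\rm val}$ are the number and radius of the valence electrons. They used the golden rule, neglected exchange, and treated the ion statistically, following [4]. They concluded that the width is below the level spacing for $Z<105$. They also predicted that in some much heavier atoms it grows as a power of $Z$ and overtakes the spacing.

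Other treatments leave this question open. Quantum defect theory [5] and multipole calculations at large $l$ [6] give widths proportional to $n^{-3}$, with coefficients fitted or computed atom by atom. Rigorous threshold analyses [7,8] concern a fixed atom. The recent proof of the ionization conjecture [9] is uniform in $Z$, but it concerns ground state energies, radii and static screening. We know of no earlier bound on the width of an excited level that is uniform in $Z$.

We prove that, in atomic units and with $L=l+1$,

$$
\frac1{\tau_{ee}}\le C\left(\frac1{n^3L}+\frac1{n^{3/2}L^{13/4}}\right),\tag{1}
$$

with one constant $C$ for all atoms. Since the level spacing is $n^{-3}$, at most $O(n^{12/13})$ of the $2n^2$ excitations in a shell are unresolved. On average over neighboring shells, the number drops to $O(n^{8/13}\log n)$.

The mechanism is as follows. Screening bounds the total dipole strength of the low-lying ionic levels, however many there are. The excited electron passes the ion once per orbit, and is scattered with probability at most of order $L^{-2}$. It can lose an energy of order $L^{-3}$, reaching orbits whose spacing is at most of order $n^{-3}+L^{-9/2}$. This spacing limits the effect of an accidental resonance.

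Section II defines the width. Section III controls the ion, then the interaction, and then proves the two theorems. Section IV compares the result with QDs and states its limits. Hydrogenic estimates are derived in the Appendix.

## II. Electron-Electron Lifetime and the Shape of a Line

For an integer $Z\ge2$, let

$$
H_N=\sum_{j=1}^N\Big(-\tfrac12\Delta_j-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
$$

act on antisymmetric wavefunctions of $N$ electrons with spin. We write $H$ when $N$ is clear. Its lowest energy is $\mathcal E_N$, which is an eigenvalue for $N\le Z$ [7]. Positive constants $C,c$ may change from line to line. They never depend on $Z$, on the state, or on the quantum numbers.

Let $\Phi$ be any normalized ground state of the ion, which has $Z-1$ electrons. Let $\phi$ be a normalized eigenfunction of $h=-\frac12\Delta-1/r$, with quantum numbers $n,l,m$, a given spin, and energy $e_n=-1/2n^2$. The excitation and its nominal energy are

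$$
\Psi=c^\dagger(\phi)\Phi,\qquad E_n=\mathcal E_{Z-1}+e_n .
$$

This is the antisymmetrized form of the state studied in [3]. Its line shape is the distribution $dA(E)$ of its weight over the exact spectrum of $H_Z$. We measure the spread of the line by

$$
D_{nl}(\gamma)=\Big\|\frac{H-E_n}{H-E_n-i\gamma}\Psi\Big\|^2=\int\frac{(E-E_n)^2}{(E-E_n)^2+\gamma^2}\,dA(E).\tag{2}
$$

The weight farther than $\gamma$ from $E_n$ is at most $2D_{nl}(\gamma)$. Since $1-\cos x\le\frac52x^2/(1+x^2)$, we also have

$$
|\langle\Psi,e^{-iHt}\Psi\rangle|\ge\|\Psi\|^2-\tfrac52D_{nl}(1/t).\tag{3}
$$

Thus $D_{nl}$ controls both the width and the lifetime, even for a discrete spectrum. Given a small $\theta>0$, we call the line *resolved* if $D_{nl}(\theta n^{-3})\le\theta$. It is then well separated from the neighboring shells.

## III. *e-e* Lifetime in Heavy Atoms

Put $\mathcal E_*=\inf_N\mathcal E_N$ and

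$$
K=1+H-\mathcal E_*\ge1,\qquad \|\Xi\|_\pm=\|K^{\pm1/2}\Xi\| .
$$

The screened potential is $W(x)=Z/|x|-\sum_j|x-x_j|^{-1}$. Let $W_b$ be the same expression with only the electrons at $|x_j|<b$ retained. Let $N_{\rm out}$ count the electrons at $|x_j|\ge1$. All states below have at most $Z$ electrons.

### A. The Ion

#### 1. Screening

We import two estimates proved in [9] and restated in Sec. 2.1 of [10]. The first is

$$
\mathcal E_{Z-1}\le\mathcal E_*+C.\tag{4}
$$

The second holds for every state $\Xi$ of finite energy:

$$
\langle\Xi,W_b(y)\Xi\rangle\le C\|\Xi\|\,\|\Xi\|_+\qquad(|y|=4,\ \ b=\tfrac12\text{ or }1).\tag{5}
$$

It is the annular field estimate of [10], with $u=8b$ and no conditioning. For any fixed $Z$ both estimates are immediate, so their only role is to make our constants universal.

Define

$$
v_1(x,y)=\frac1{|x-y|}-\frac1{|x|},\qquad v_2(x,y)=v_1(x,y)-\frac{x\cdot y}{|x|^3}.
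$$

Put $M_0=W_1$, and $M_k(x)=-\sum_{|x_j|<1}v_k(x,x_j)$ for $k=1,2$. Thus $M_k$ consists of the multipoles of $W_1$ of order $k$ and higher.

**Lemma 1.** For $k=0,1,2$ and $|x|\ge8$,

$$
\|N_{\rm out}\Xi\|\le C\|\Xi\|_+,\qquad 
|\langle\Xi,M_k(x)\Xi'\rangle|\le\frac C{|x|^{k+1}}\|\Xi\|_+\|\Xi'\|_+ .\tag{6}
$$

*Proof.* By Newton's theorem, the mean of $W_b$ over $|y|=4$ is a quarter of the net charge inside radius $b$. This charge is at least the number of electrons outside radius $b$.

Let $S=\sum_j\min\{1,(2|x_j|-1)_+\}^2$. Then $N_{\rm out}\le S$ and $|\nabla S|^2\le16S$, and (5) with $b=\frac12$ gives

$$
\langle\Xi,(1+S)\Xi\rangle\le C\|\Xi\|\|\Xi\|_+ .
$$

Choose a partition $\sum_{p\ge0}\zeta_p(t)^2=1$ of $t\ge1$, with $\zeta_p$ supported in $[2^{p-1},2^{p+1}]$ and $|\zeta_p'|\le C/t$. Applied to $\Xi_p=\zeta_p(1+S)\Xi$, the last bound gives $4^p\|\Xi_p\|^2\le C\|\Xi_p\|_+^2$. The IMS localization formula [11] gives $\sum_p\|\Xi_p\|_+^2\le C\|\Xi\|_+^2$. Summing over $p$ proves the first claim.

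For normalized $\Xi$, the function $\langle\Xi,W_1(x)\Xi\rangle$ is harmonic for $|x|>1$ and vanishes at infinity. On $|x|=4$ it has nonnegative mean and is at most $C\|\Xi\|_+^2$. Hence its mean absolute value there is at most $C\|\Xi\|_+^2$, a step also used in [12]. The terms of order $k$ and higher in the exterior Poisson kernel sum to $O(|x|^{-k-1})$ for $|x|\ge8$. This proves the second claim for $\Xi'=\Xi$, and polarization gives the rest. ∎

In particular, $W(x)\le W_1(x)\le CK/|x|$ for $|x|\ge8$.

#### 2. The Low-Lying Spectrum

**Lemma 2.** There is a universal $\kappa\in(0,1]$ such that $I:=\mathcal E_{Z-2}-\mathcal E_{Z-1}\ge4\kappa$.

*Proof.* We use Zhislin's insertion argument [7], applied to the neutral atom in [9]. We may assume $I\le1$. By (4) and (6), a normalized ground state $\Theta$ of $Z-2$ electrons has $\langle N_{\rm out}\rangle\le C$. Fix a large $\rho_0$. Among a bounded number of shells $\rho<|x|<4\rho$, with $\rho=4^j\rho_0$, one contains at most half an electron on average.

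Let $0\le\vartheta\le1$ equal one off this shell and vanish for $2\rho\le|x|\le3\rho$, with $|\nabla\vartheta|\le1/\rho$. The state $\prod_j\vartheta(x_j)\Theta$ has squared norm at least $\frac12$. After normalization, its energy is at most $\mathcal E_{Z-2}+C\rho^{-2}$.

Add an electron in a radial orbital supported in the emptied region. The supports are disjoint, so there is no exchange term. By Newton's theorem its potential energy is at most $-2/(3\rho)$. Hence $I\ge2/(3\rho)-C\rho^{-2}\ge c$ when $\rho_0$ is large. ∎

Let $P$ project on the ionic levels with energy at most $\mathcal E_{Z-1}+\kappa$. By the HVZ theorem [11] they are discrete. We assume nothing about their number or spacing. By (4), $\|K\Theta\|\le C\|\Theta\|$ for $\Theta\in\operatorname{Ran}P$.

For an $N$-electron state write $\Xi_x=\sqrt N\,\Xi(x,\cdot)$, a state of $N-1$ electrons. Integrals over $x$ include the spin sum. Put $Y=1+\sum_{|x_j|\ge1}|x_j|^3$.

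**Lemma 3.** There is a universal $R\ge16$ such that, for every $\Xi$ in the domain of $H_Z$ and every $\Theta\in\operatorname{Ran}P$,

$$
\int_{|x|\ge R}\big(\|\Xi_x\|_+^2+\|\nabla_x\Xi_x\|^2\big)\,dx\le C\|K\Xi\|^2,\tag{7}
$$

$$
\|Y\Theta\|^2+\int_{|x|\ge R}|x|^6\|\Theta_x\|_+^2\,dx\le C\|\Theta\|^2.\tag{8}
$$

*Proof.* We use weighted energy estimates of the kind in [13]. For a bounded Lipschitz weight $w$, put $N_w=\sum_jw(x_j)^2$. Integration by parts gives

$$
\operatorname{Re}\langle N_w\Xi,(H-\lambda)\Xi\rangle=\int\Big\{w^2\langle\Xi_x,(H-\lambda-W(x))\Xi_x\rangle+\tfrac12\|\nabla_x(w\Xi_x)\|^2-\tfrac12|\nabla w|^2\|\Xi_x\|^2\Big\}dx.\tag{9}
$$

Let $w_0$ rise from zero at $|x|=R/2$ to one at $|x|=R$.

For (7), take $w=w_0$ and $\lambda=\mathcal E_*-1$. For large $R$, $W(x)\le K/2$ on the support of $w_0$. By (6), the left side of (9) and the $|\nabla w|^2$ term are both at most $C\|K\Xi\|^2$. This gives (7).

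For (8), take $\lambda=\mathcal E_{Z-1}$ and $w=w_0\min(|x|,\Lambda)^3$ with $\Lambda>R$. On states of $Z-2$ electrons, Lemma 2 and (4) give $H-\lambda\ge4\kappa$ and $K\le C(H-\lambda)$. For large $R$ it follows that

$$
H-\lambda-W(x)\ge2\kappa+cK\quad(|x|\ge R/2),\qquad |\nabla w|^2\le\kappa w^2+C\,1_{|x|\ge1}.
$$

Let $\beta$ be the supremum of $\langle\Theta,N_w\Theta\rangle$ over normalized $\Theta\in\operatorname{Ran}P$. The vector $(H-\lambda)\Theta$ lies in $\operatorname{Ran}P$ and has norm at most $\kappa$. So the left side of (9) is at most $\kappa\beta$, and

$$
\tfrac32\kappa\langle\Theta,N_w\Theta\rangle+c\int w^2\|\Theta_x\|_+^2\,dx\le\kappa\beta+C .
$$

Taking the supremum gives $\beta\le C$. Letting $\Lambda\to\infty$ then bounds the integral in (8).

Finally, $Y\le1+R^3N_{\rm out}+Y_R$, where $Y_R=\sum_{|x_j|\ge R}|x_j|^3$. By Cauchy–Schwarz and (6),

$$
\|Y_R\Theta\|^2\le\int_{|x|\ge R}|x|^6\langle\Theta_x,(1+N_{\rm out})\Theta_x\rangle\,dx\le C.\qquad∎
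$$

### B. The Residual Interaction

#### 1. Reduction to an Ion and One Electron

Consider functions $\psi(x)$ with values in the Hilbert space of the ion, and let $H_0=h+H_{Z-1}$ act on them. Fix a smooth cutoff $0\le\chi\le1$ that vanishes for $r\le R$ and equals one for $r\ge2R$. Define the antisymmetrizing map $J$ by

$$
\langle\Xi,J\psi\rangle=\int\chi(x)\langle\Xi_x,\psi(x)\rangle\,dx .
$$

Thus $J(f\otimes\Theta)=c^\dagger(\chi f)\Theta$. Since $\sum_j\chi(x_j)^2\le N_{\rm out}$, we have $\int\chi^2\langle\Xi_x,(1+N_{\rm out})^{-1}\Xi_x\rangle dx\le\|\Xi\|^2$. Therefore

$$
\|J\psi\|^2\le\|(1+N_{\rm out})^{1/2}\psi\|^2\le C\int\|\psi(x)\|_+^2\,dx.\tag{10}
$$

The whole residual interaction, exchange included, is contained in

$$
\mathcal V=K^{-1}(HJ-JH_0).
$$

Let $d=\sum_jx_j$ be the dipole moment of the ion, and put $f_i=x_ir^{-3}\phi$, where now $i=1,2,3$ is a Cartesian index.

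**Lemma 4.** We have $\|d_i\Phi\|_-\le C$. If $\psi$ takes values in $\operatorname{Ran}P$, then

$$
\|\mathcal V\psi\|\le C\|(1+r)^{-2}\psi\|.\tag{11}
$$

Furthermore,

$$
\Big\|\mathcal V(\phi\otimes\Phi)-K^{-1}J\sum_if_i\otimes d_i\Phi\Big\|\le C\|(1+r)^{-3}\phi\|.\tag{12}
$$

For any $f\in H^2$ and any $\Theta$ in the domain of $H_{Z-1}$,

$$
\|K^{-1}(HJ-JH_{Z-1})(f\otimes\Theta)\|\le C\|\nabla f\|\,\|\Theta\|_+.\tag{13}
$$

*Proof.* The electrons at $|x_j|<1$ contribute to $d$ through $M_1-M_2$, which is controlled by (6). The others are controlled by (8). This proves the first claim.

Let $V(x)=|x|^{-1}-W(x)=\sum_jv_1(x,x_j)$. Since $(H\Xi)_x=(H_0+V)\Xi_x$,

$$
\langle K\Xi,\mathcal V\psi\rangle=\int\big\langle\chi V\Xi_x+\nabla\chi\cdot\nabla_x\Xi_x+\tfrac12(\Delta\chi)\Xi_x,\ \psi(x)\big\rangle\,dx.
$$

By (7), the terms with derivatives of $\chi$ are at most $C\|K\Xi\|\,\|1_{r\le2R}\psi\|$. The inner electrons contribute $-M_1$ to $V$. By (6) and (7), this term is at most $C\|K\Xi\|\,\|(1+r)^{-2}\psi\|$.

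For the outer electrons we use

$$
|v_k(x,y)|\le C\frac{|y|^k}{|x|^{k+1}}\Big(1+\frac{|y|}{|x-y|}\Big),\qquad k=1,2.
$$

This follows from Taylor's theorem when $|y|\le|x|/2$, and term by term otherwise. At fixed ionic coordinates, apply Hardy's inequality $\|F/|x-y|\|\le2\|\nabla F\|$ to $F=\chi\Xi_x$. Their contribution is then at most $C\|K\Xi\|\,\|Y(1+r)^{-2}\psi\|$, and (8) gives (11). The same argument with $M_2$ and $v_2$ gives (12).

For (13), the corresponding matrix element is

$$
\tfrac12\int\nabla(\chi f)\cdot\langle\nabla_x\Xi_x,\Theta\rangle\,dx-\int\chi f\,\langle\Xi_x,W(x)\Theta\rangle\,dx.
$$

Split $W$ into $W_1$ and the repulsion of the outer electrons, and now apply Hardy's inequality to $f$. By (6) and (7), the three resulting terms are bounded by $C\|K\Xi\|\|\nabla f\|$ times $\|\Theta\|$, $\|\Theta\|_+$ and $\|N_{\rm out}\Theta\|$, respectively. ∎

By (11), $\mathcal V$ extends to all square integrable $\psi$ with values in $\operatorname{Ran}P$.

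#### 2. The Excited Electron

Define

$$
\Gamma=n^{-3}L^{-2},\qquad\delta=n^{-3}+L^{-9/2},\qquad\sigma=n^{-3/2}L^{-5/2}.
$$

Note that $\sigma^2=\Gamma L^{-3}$. The next two lemmas concern only hydrogen and are proved in the Appendix.

**Lemma 5.** For all $l$, $\|(1+r)^{-2}\phi\|\le C\sigma$. For $l\ge10$,

$$
\|f_i\|\le C\sigma,\qquad\|\nabla f_i\|+\|r^{-3}\phi\|\le C\sigma/L.\tag{14}
$$

If also $\delta\le\eta\le L^{-3}$ and $0\le\omega\le1$, there is a decomposition

$$
f_i=(h-e_n+\omega)g+p,\qquad\|g\|^2\le C\Gamma/\eta,\qquad\|p\|^2+\|r^{-2}g\|^2\le C\Gamma\eta.\tag{15}
$$

**Lemma 6.** Let $\nu\ge2$ and $L^2\le\rho\le\nu^2/2$. Fix $l$, $m$ and the spin. The orbitals $1_{r\le\rho}\phi_n$, $\nu\le n\le2\nu$, lie within $\nu^{-10}$ of a common subspace of dimension $C(\rho^{3/2}\nu^{-2}+\log\nu)$, in the norm $\|(1+r)^{-2}\cdot\|$.

### C. *e-e* Lifetime

#### 1. A Single Line

**Theorem 1.** For all $Z\ge2$, all $0\le l<n$ and $0<\gamma\le1$,

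$$
1-C\sigma^2\le\|\Psi\|^2\le1,\qquad D_{nl}(\gamma)\le C\,\frac\Gamma\gamma\Big(1+\frac\delta\gamma\Big).\tag{16}
$$

*Proof.* We have $1-\|\Psi\|^2=\|c(\phi)\Phi\|^2$. By (8) and Lemma 5,

$$
\|c(\phi)\Phi\|\le\|1_{r<R}\phi\|+\int_{|x|\ge R}|\phi|\,\|\Phi_x\|\,dx\le C\sigma .
$$

Put $\eta=\gamma+\delta$ and $\Psi_0=J(\phi\otimes\Phi)$. Then $\|\Psi-\Psi_0\|\le\|(1-\chi)\phi\|\le C\sigma$. Also put

$$
\xi=K^{-1}(H-E_n)\Psi_0=\mathcal V(\phi\otimes\Phi).
$$

We shall construct a correction $\Psi_1$ with

$$
\|\Psi_1\|^2\le C\Gamma/\eta,\qquad\|\xi-K^{-1}(H-E_n)\Psi_1\|^2\le C\Gamma\eta.\tag{17}
$$

This suffices. By (4), $\|K(H-E_n-i\gamma)^{-1}\|\le C/\gamma$, so (17) gives

$$
D_{nl}(\gamma)^{1/2}\le C\big(\sigma+\sqrt{\Gamma/\eta}+\sqrt{\Gamma\eta}/\gamma\big)\le C\sqrt{\Gamma\eta}/\gamma .
$$

If $l<10$ or $\eta>L^{-3}$, take $\Psi_1=0$. Indeed, (11) gives $\|\xi\|^2\le C\Gamma L^{-3}\le C\Gamma\eta$.

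In the remaining case, errors of norm $C\sigma/L$ are allowed in the second bound of (17), because $\sigma^2/L^2=\Gamma L^{-5}\le\Gamma\eta$. By (12) and (14), we may therefore replace $\xi$ by $K^{-1}J\sum_if_i\otimes d_i\Phi$. We treat each $i$ separately and split $d_i\Phi$ using $P$.

*High ionic levels.* Let $\Theta'=(H_{Z-1}-E_n)^{-1}(1-P)d_i\Phi$. On the range of $1-P$ we have $K\le C(H_{Z-1}-E_n)$. Hence $\|\Theta'\|_+\le C\|d_i\Phi\|_-\le C$. By (13) and (14),

$$
K^{-1}J\big(f_i\otimes(1-P)d_i\Phi\big)=K^{-1}(H-E_n)J(f_i\otimes\Theta')+O(\sigma/L).
$$

By (10), $\|J(f_i\otimes\Theta')\|^2\le C\sigma^2\le C\Gamma/\eta$.

*Low ionic levels.* Write $Pd_i\Phi=\sum_\alpha\Theta_\alpha$, where the $\Theta_\alpha$ are ionic eigenvectors with distinct excitation energies $\omega_\alpha\in[0,\kappa]$. They are orthogonal, and Lemma 4 gives

$$
\sum_\alpha\|\Theta_\alpha\|^2\le C .
$$

This is why the number of ionic levels does not enter. Take $g_\alpha,p_\alpha$ from (15) with $\omega=\omega_\alpha$, and set

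$$
\psi=\sum_\alpha g_\alpha\otimes\Theta_\alpha,\qquad\psi'=\sum_\alpha p_\alpha\otimes\Theta_\alpha .
$$

Then $f_i\otimes Pd_i\Phi=(H_0-E_n)\psi+\psi'$, so

$$
K^{-1}J(f_i\otimes Pd_i\Phi)=K^{-1}(H-E_n)J\psi-\mathcal V\psi+K^{-1}J\psi'.
$$

Orthogonality, together with (10), (11) and (15), gives

$$
\|J\psi\|^2\le C\Gamma/\eta,\qquad\|\mathcal V\psi\|^2+\|J\psi'\|^2\le C\Gamma\eta .
$$

The sum over $i$ of $J(f_i\otimes\Theta')+J\psi$ is the required $\Psi_1$. ∎

Combining (3) and (16), for all $t\ge1$,

$$
|\langle\Psi,e^{-iHt}\Psi\rangle|\ge1-C\,\Gamma t\,(1+\delta t).
$$

Since $\Gamma\le\delta$, both the width and the inverse lifetime are at most $C\sqrt{\Gamma\delta}$. This is (1).

At $\gamma=\theta n^{-3}$, Theorem 1 reads

$$
D_{nl}(\theta n^{-3})\le C\theta^{-2}\big(L^{-2}+n^3L^{-13/2}\big).\tag{18}
$$

Every line with $L\ge C_\theta n^{6/13}$ is therefore resolved. At most $C_\theta n^{12/13}$ orbitals of the $n$th shell are left, where $C_\theta$ depends only on $\theta$.

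#### 2. A Rydberg Series

Near the ion, the orbitals of one series have almost the same shape. They compete for the same few final states, so they cannot all saturate (18).

**Theorem 2.** Fix $\Phi$, $l$, $m$ and the spin. For all $Z\ge2$, integers $\nu\ge\max(2,L)$, and $0<\theta\le1$,

$$
\frac1\nu\sum_{n=\nu}^{2\nu}D_{nl}(\theta n^{-3})\le C\theta^{-2}\big(L^{-2}+\nu^2L^{-13/2}\big)\log\nu.\tag{19}
$$

*Proof.* For $L\ge\nu^{2/3}$ this follows from (18). For $L\le\nu^{4/13}$ it follows from $D_{nl}\le1$. Otherwise put $\Gamma=\nu^{-3}L^{-2}$ and $\eta=\nu^{-2}+L^{-9/2}<1$. Let $\Pi$ be the spectral projection of $H_Z$ on $|E-\mathcal E_{Z-1}|\le\eta$. Attach an index $n$ to $\Psi$ and $\xi$.

Since $|e_n|\le\eta/2$, Theorem 1 at $\gamma=\eta$ gives

$$
\|(1-\Pi)\Psi_n\|^2\le C\Gamma/\eta,\qquad\|\Pi\xi_n\|^2\le C\Gamma\eta .
$$

With $B_n=\Pi K(H-E_n-i\theta n^{-3})^{-1}$, it follows that

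$$
D_{nl}(\theta n^{-3})\le C\Gamma/\eta+2\|B_n\Pi\xi_n\|^2 .
$$

The first term is at most $CL^{-2}$.

The energies $E_n$ are at least $c\nu^{-3}$ apart, so $\sum_nB_n^*B_n\le C\theta^{-2}\nu^6$. Suppose that vectors $y_n$ have norm at most $a$ and lie within $a'$ of a subspace of dimension $q$. Then

$$
\Big(\sum_n\|B_ny_n\|^2\Big)^{1/2}\le C\theta^{-1}\nu^3\big(a\sqrt q+a'\sqrt\nu\big).\tag{20}
$$

Indeed, if $b_1,\dots,b_q$ is an orthonormal basis of the subspace, the projection of $y_n$ contributes at most $a^2\sum_s\|B_nb_s\|^2$. Summing over $n$ gives the first term, and the remainders give the second.

Let $\rho_j=4^j\nu^{4/3}$. Split $\phi_n=\sum_{j\ge0}\phi_{nj}$ over the regions $r\le\rho_0$ and $\rho_{j-1}<r\le\rho_j$. Put $y_{nj}=\Pi\mathcal V(\phi_{nj}\otimes\Phi)$. For $j\ge1$, (11), (A1) and $L<\nu^{2/3}$ give

$$
\|y_{nj}\|\le C\rho_j^{-1}\nu^{-3/2}L^{-1/2}\le C4^{-j}\sqrt{\Gamma\eta}.
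$$

The last bound also holds for $j=0$, since $\sum_jy_{nj}=\Pi\xi_n$.

For each $j$ we may take $q\le C8^j\log\nu$ in (20). If $\rho_j\le\nu^2/2$, this follows from Lemma 6 and (11), with $a'\le C\nu^{-10}$. There are $O(\log\nu)$ such $j$, and their errors are negligible because $\sqrt{\Gamma\eta}\ge\nu^{-4}$. For larger $j$, take the span of all $\nu+1$ vectors, with $a'=0$.

Since $\sum_j8^{j/2}4^{-j}$ converges,

$$
\sum_n\|B_n\Pi\xi_n\|^2\le C\theta^{-2}\nu^6\,\Gamma\eta\,\log\nu .
$$

Division by $\nu$ gives (19). ∎

By Markov's inequality, the unresolved fraction of the series is at most $\theta^{-1}$ times the right side of (19). We sum over $l$, $m$ and spin, using the trivial bound for $L\le\nu^{4/13}$ and (18) for $l\ge\nu$. The mean number of unresolved orbitals per shell is then at most $C_\theta\nu^{8/13}\log\nu$.

## IV. Conclusions

A ballistic QD with $N$ electrons resolves about $\sqrt N$ single particle levels [1]. We have shown that an atom resolves infinitely many, and that their fraction in a shell tends to one at a rate independent of $Z$. The distinction drawn in [3] thus holds for the exact Hamiltonian and survives as $Z\to\infty$. The growth with $Z$ predicted there cannot pass the bound (1) for any line. For $l\gg n^{6/13}$ it cannot reach the level spacing.

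The estimate $n^{-6}l^{-2}$ of [3] is smaller than (1), but it is not an upper bound. It assumes a flat ionic dipole strength and keeps only neighboring final orbits. If all final orbits are kept, closure suggests a flat-spectrum rate of order $\langle r^{-4}\rangle\sim n^{-3}l^{-5}$. This agrees with [3] at $l\sim n$ and has the usual $n^{-3}$ scaling [5].

The result has three limits. The constants are not evaluated. Their independence of $Z$ rests on (4) and (5), which are taken from preprints. And at fixed small $l$, we obtain a width $Cn^{-3/2}$ that is uniform in $Z$ but does not show that the line is resolved.

We expect that some restriction on $l$ is unavoidable without information on individual ionic levels. The dipole matrix element from $n$ to $n'\sim l^{3/2}$ is of order $n^{-3/2}l^{-13/4}$. An ionic level resonant with that transition should split the line by the second term of (1). This argument for optimality is heuristic, and the theorems do not use it.

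## Appendix

#### 1. Moments

The standard formula [14]

$$
\|r^{-1}\phi\|^2=\frac1{n^3(l+\frac12)}\tag{A1}
$$

proves Lemma 5 for $l<10$. Let now $l\ge10$, let $g$ have angular momentum $l'\in\{l-1,l,l+1\}$, and let $\epsilon\le0$. For $k=1,2$, integration by parts gives

$$
\tfrac12\|\nabla(r^{-k}g)\|^2\le\|r^{-2k}g\|\|(h-\epsilon)g\|+\|r^{-k}g\|\|r^{-k-1}g\|+\tfrac{k^2}2\|r^{-k-1}g\|^2.
$$

We combine this with the centrifugal Hardy inequality $\|\nabla F\|\ge(l'+\frac12)\|F/r\|$.

For $g=\phi$ and $\epsilon=e_n$, we get $\|\nabla(r^{-k}\phi)\|\le CL^{-1}\|r^{-k}\phi\|$ and $\|r^{-k-1}\phi\|\le CL^{-2}\|r^{-k}\phi\|$. Hence

$$
\|r^{-2}\phi\|\le C\sigma,\qquad\|r^{-3}\phi\|\le C\sigma L^{-2},\qquad\|r^{-2}\nabla\phi\|\le C\sigma/L,\tag{A2}
$$

which proves (14). For general $g$ and $k=1$, we get

$$
\|r^{-2}g\|\le CL^{-2}\big(\|(h-\epsilon)g\|+\|r^{-1}g\|\big).\tag{A3}
$$

This holds first for smooth $g$ compactly supported away from the origin. Such functions form a core for $h$ in these sectors, so (A3) holds on the whole domain.

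#### 2. The Decomposition (15)

Let $u_E$ be the energy-normalized radial Coulomb wave at $E=k^2/2$. The $l'$-dependent part of its phase is $\varphi=-l'\pi/2+\arg\Gamma(l'+1-i/k)$, where $\Gamma$ here denotes Euler's function [14]. Differentiating the radial equation in $l'$ and integrating the Wronskian gives

$$
(2l'+1)\int\frac{u_E^2}{r^2}\,dr=-\frac2\pi\frac{\partial\varphi}{\partial l'}=1+\frac2\pi\sum_{j>l'}\frac k{1+k^2j^2}\le2.
$$

Let $\mu$ be the measure with mass $j^{-3}$ at $e_j$ for each $j\ge l$, and with unit density on $E>0$. On the sectors $l\pm1$, which contain $f_i$, the eigenfunction expansion and (A1) give

$$
\|r^{-1}F(h)r^{-1}\|\le\frac CL\int|F|\,d\mu,\qquad\|F(h)r^{-1}\|^2\le\frac CL\int|F|^2d\mu.\tag{A4}
$$

Set

$$
\epsilon=e_n-\omega,\qquad\tilde\eta=\eta+\min(|\epsilon|,L^{-2})^{3/2},\qquad z=\epsilon+i\tilde\eta,
$$

and take $g=(h-z)^{-1}f_i$ and $p=-i\tilde\eta g$. Note that $\eta\le\tilde\eta\le2L^{-3}$.

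We claim that $\mu([\epsilon-t,\epsilon+t])\le Ct$ for $t\ge\tilde\eta$. Since $j^{-3}\le C(e_{j+1}-e_j)$, all the point masses in the interval but one sum to at most $Ct$. The remaining one is $(2|e_j|)^{3/2}$, with $|e_j|\le\min(|\epsilon|+t,CL^{-2})$, so it too is at most $Ct$. Dyadic summation now gives

$$
\int\frac{d\mu}{|E-z|^2}\le\frac C{\tilde\eta},\qquad\int_{E\le1}\frac{d\mu}{|E-z|}\le C\log L.\tag{A5}
$$

Since $\|rf_i\|^2\le Cn^{-3}L^{-1}$, (A4) and (A5) give $\|p\|^2\le C\Gamma\tilde\eta$. If $\omega\le L^{-3}$, then $\tilde\eta\le C\eta$, and this is the required bound on $p$.

If $\omega>L^{-3}$, we use

$$
(e_n-z)g=f_i-(h-z)^{-1}(h-e_n)f_i .
$$

As $x_ir^{-3}$ is harmonic, $(h-e_n)f_i=-\nabla(x_ir^{-3})\cdot\nabla\phi$. By (A2), $\|r(h-e_n)f_i\|\le C\sigma/L$. Therefore

$$
\|p\|^2\le C\omega^{-2}\sigma^2\big(\tilde\eta^2+L^{-3}\tilde\eta\big)\le C\Gamma\tilde\eta\,(\omega L^3)^{-2}.
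$$

Here $\tilde\eta\le C(\eta+\omega^{3/2})\le C\eta(\omega L^3)^{3/2}$, so again $\|p\|^2\le C\Gamma\eta$. In both cases $\|g\|^2=\|p\|^2/\tilde\eta^2\le C\Gamma/\eta$.

Finally, split $g$ at $h=1$. Use the first bound of (A4) below this energy and the second above it. With (A5),

$$
\|r^{-1}g\|\le CL^{-1}(\log L)\|rf_i\|+C\|f_i\|\le C\sigma L\log L .
$$

Also $\|(h-\epsilon)g\|\le\|f_i\|\le C\sigma$. Then (A3) gives $\|r^{-2}g\|^2\le C\Gamma L^{-5}\log^2L\le C\Gamma\eta$, because $\eta\ge L^{-9/2}$. This completes the proof of Lemma 5.

#### 3. Proof of Lemma 6

Laplace's method for the radial equation [14] gives the normalized reduced radial function as

$$
u_{nl}(r)=2n^{-3/2}\prod_{j=1}^l\Big(1-\frac{j^2}{n^2}\Big)^{1/2}U(r,n^{-2}),
$$

$$
U(r,s)=\Big(\frac2r\Big)^l\oint\frac{dz}{2\pi i}\,\frac{e^{rz}}{(z^2-s)^{l+1}}\exp\Big[-2\sum_{k\ge0}\frac{s^k}{(2k+1)z^{2k+1}}\Big].
$$

The contour is any circle with $|z|^2>|s|$. The normalization follows by comparing the coefficients of $r^{l+1}$.

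Choose $|z|^2=2/r$, on which $|e^{rz-2/z}|=1$. For complex $|s|\le2\nu^{-2}$ and $r\le\rho$ we have $|s/z^2|\le\frac12$. Hence $U$ is analytic in $s$, and since $L\le\sqrt\rho$,

$$
|U(r,s)|\le\sqrt r\,e^{C|s|(Lr+r^{3/2})}\le\sqrt\rho\,e^{C\rho^{3/2}/\nu^2}.
$$

By Cauchy's estimate, the first $q$ terms of the Taylor series in $s$ approximate $U(r,n^{-2})$ to within $2^{1-q}$ times this bound, for all $n\ge\nu$. Their coefficients are $q$ functions of $r$ that do not depend on $n$. Taking $q=C(\rho^{3/2}\nu^{-2}+\log\nu)$ proves the lemma.
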